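\documentclass[onecolumn,prd,amsmath,amssymb]{revtex4}
\begin{document}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\title{Exact Landau-Zener Probability for Power-Law Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-flavor level-crossing problem for a density that falls as $r^{-n}$ with $n>1$, which includes the $r^{-3}$ envelope of a supernova. The crossing probabilities of neutrinos and antineutrinos obey an exact closed pair of integral equations, valid at every energy and mixing angle. We prove that the solution with the correct sudden limit is unique, and that an iteration converges to it from above and from below. The usual double-exponential formula is recovered for $n=1$ and $n=\infty$ and is not exact for any $n$ in between. For a wider class of profiles we obtain the prefactor of Landau's formula as a series with a factorially small, energy-independent error bound.
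\end{abstract}

\maketitle

\section{Introduction}

Neutrinos that leave a star cross matter whose density drops by many orders of magnitude. Their final flavor depends on the probability $P$ of a jump between the matter eigenstates \cite{msw,parke}. This Landau-Zener probability is known exactly for a few profiles, notably the linear \cite{lz}, exponential \cite{exp}, hyperbolic tangent \cite{tanh} and $1/r$ \cite{kuo} ones. The $r^{-3}$ profile of a supernova is not among them. For a power law one computes Landau's semi-classical exponential $e^{-L}$ and inserts it in the double-exponential formula of the solvable cases \cite{kuo,kt}. This is an ansatz supported by numerical tests; a simplified version is reported to deviate by up to $2\times10^{-2}$ \cite{fogli}. The rigorous asymptotic theory \cite{jkp,jp} describes the adiabatic limit. Valencia and Jaramillo \cite{vj} wrote $P$ as a series in the coupling between matter eigenstates, and from its first term they proposed $P=(\pi^2/4)e^{-L}$, with supernova neutrinos in view.

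Here we determine the factor that multiplies $e^{-L}$ at all energies. Section \ref{sec:form} fixes the notation and section \ref{sec:semi} recalls the semi-classical results. In section \ref{sec:quant} we show that this factor is the squared modulus of an antineutrino amplitude, which gives the rapidly convergent series (\ref{PN}). In section \ref{sec:sn} we derive our main result, the closed system (\ref{main}) for power-law densities, and prove that it determines $P$. To our knowledge it is the first exact solution for general $1<n<\infty$.

\section{Formalism}\label{sec:form}

Let $0<\theta<\pi/2$ be the vacuum mixing angle, $k=(m_2^2-m_1^2)/2E>0$ and $a=\sqrt2\,G_Fn_e/k$. Up to an overall phase, the flavor amplitudes $\psi=(\nu_e,\nu_\alpha)^T$ obey
\begin{equation}
i\frac{d\psi}{dr}=\frac k2M(a)\psi,\qquad M(a)=(a-\cos2\theta)\sigma_3+\sin2\theta\,\sigma_1 .
\end{equation}
We take $a$ to decrease monotonically from $\infty$ to $0$ and use it as the independent variable:
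\begin{equation}\label{ode}
\frac{d\psi}{da}=\frac{ih(a)}{2a}M(a)\psi,\qquad h(a)=-k\frac{dr}{d\ln a}>0 .
\end{equation}
The profile enters only through the dimensionless scale height $h$. For $a=(r/r_0)^{-n}$,
\begin{equation}\label{power}
h(a)=\lambda a^{-p},\qquad p=\frac1n,\qquad \lambda=\frac{kr_0}{n}\propto E^{\,p-1}.
\end{equation}
The exponential profile has constant $h$, that is $p=0$. The adiabatic limit is $\lambda\to\infty$ and the sudden limit is $\lambda\to0$.

The matrix $M$ has eigenvalues $\pm\Delta$ and eigenvectors $e_+=(\sin\phi,\cos\phi)^T$, $e_-=(\cos\phi,-\sin\phi)^T$, where
\begin{equation}
\Delta=\sqrt{1-2a\cos2\theta+a^2},\qquad \cot2\phi=\frac{\cos2\theta-a}{\sin2\theta},\qquad \phi'=\frac{\sin2\theta}{2\Delta^2}.
\end{equation}
A prime denotes $d/da$. The angle $\phi$ grows from $\theta$ in vacuum to $\pi/2$ at infinite density. Writing
\begin{equation}\label{xy}
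\psi=e^{iS/2}(x\,e_++y\,e_-),\qquad S(a)=\int_1^a h(b)\Delta(b)\frac{db}{b},
\end{equation}
we turn (\ref{ode}) into
\begin{equation}\label{sys}
x'=\phi'y,\qquad y'=-\phi'x-iS'y .
\end{equation}
An electron neutrino produced at infinite density is the solution with $(x,y)\to(1,0)$ as $a\to\infty$. The crossing probability is $P=1-|x(0)|^2$, and the averaged survival probability is $\sin^2\theta+P\cos2\theta$ \cite{parke}.

A bar will denote the replacement of $\theta$ by $\bar\theta=\pi/2-\theta$, and a star complex conjugation. We have
\begin{equation}\label{anti}
\sigma_3M(-a)\sigma_3=-\bar M(a).
\end{equation}
Antineutrinos feel the opposite potential and $M$ is real, so their crossing probability is $\bar P$.

\section{Semi-classical probability}\label{sec:semi}

The two levels meet at the complex density $a=e^{2i\theta}$. Landau's estimate is $P\simeq e^{-L}$ with $L=2\,\Im S(e^{2i\theta})$. Integrating along the unit circle, as in \cite{kt},
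\begin{equation}\label{L}
L=2\int_0^{2\theta}\Re\big[e^{it/2}h(e^{it})\big]\sqrt{2\cos t-2\cos2\theta}\;dt .
\end{equation}
For the power law (\ref{power}) this gives $L=G\lambda$, where
\begin{equation}\label{G}
G=8\int_0^\theta\cos[(1-2p)u]\sqrt{\sin^2\theta-\sin^2u}\;du
=2\pi\sin^2\theta\;{}_2F_1(p,1-p;2;\sin^2\theta).
\end{equation}
The last form follows by integrating $\cos[(1-2p)u]=\cos u\,{}_2F_1(p,1-p;\frac12;\sin^2u)$ term by term. It is another way of writing the exponent of Refs.~\cite{kuo,kt}. In the sudden limit $e^{-L}$ tends to $1$ while $P$ tends to $\cos^2\theta$, and those references interpolate with
\begin{equation}\label{de}
P_{\rm de}=\frac{e^{-L}-e^{-L/\sin^2\theta}}{1-e^{-L/\sin^2\theta}} .
\end{equation}

The factor $\pi^2/4$ of Ref.~\cite{vj} results from evaluating the first order in $\phi'$ by a residue at $e^{2i\theta}$. That point is also a branch point of $S$, so the residue theorem does not apply. It is known that in the adiabatic limit the first order gives $\pi^2/9$, that all higher orders carry the same exponential, and that their sum gives $1$ \cite{ddp,jkp}. To control the prefactor at finite $\lambda$ we extract $e^{-L}$ exactly before expanding.

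\section{Quantum probability}\label{sec:quant}

\subsection{The adiabatic amplitude}

We need (\ref{sys}) for complex scale heights as well. Let $h$ be continuous on $0<a<\infty$ with $\Im h\ge0$, so that $\Im S$ is nondecreasing. Then (\ref{sys}) with its boundary condition is equivalent to
\begin{equation}\label{volt}
x(a)=1-\int_a^\infty y(b)\,d\phi(b),\qquad y(a)=\int_a^\infty e^{i[S(b)-S(a)]}x(b)\,d\phi(b).
\end{equation}
The exponential has modulus at most one and $\int_0^\infty d\phi=\bar\theta$. Iteration therefore converges to the unique bounded solution. The amplitude to remain on the same level, $A[h]\equiv x(0)$, is
\begin{equation}\label{series}
A[h]=\sum_{m=0}^\infty(-1)^mA_m[h],\qquad
A_m[h]=\int_{0<a_1<\dots<a_{2m}}\prod_{j=1}^{2m}e^{i(-1)^jS(a_j)}\,d\phi(a_j),\qquad
|A_m[h]|\le\frac{\bar\theta^{\,2m}}{(2m)!},
\end{equation}
with $A_0=1$. For real $h$ these are the even orders of the expansion used in \cite{vj}.

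From (\ref{sys}), $(|x|^2+|y|^2)'=2|y|^2\,\Im S'\ge0$, hence $|x|^2+|y|^2\le1$. For a lower bound we follow the solution from $a=\infty$ downwards. As long as $x\ne0$, the ratio $w=y/x$ satisfies
\begin{equation}\label{ric}
w'=-\phi'(1+w^2)-iS'w .
\end{equation}
Since $\Im S'\geq0$, this implies $-|w|'\le\phi'(1+|w|^2)$ almost everywhere. Thus $\arctan|w|\le\pi/2-\phi$, that is $|w|\le\cot\phi$. Then $(\ln|x|)'=\phi'\,\Re w\le\phi'\cot\phi$, and integration from $a$ to $\infty$ gives $|x|\ge\sin\phi$. So $x$ never reaches zero, and
\begin{equation}\label{bound}
\sin\theta\le|A[h]|\le1\qquad\text{whenever }\Im h\ge0 .
\end{equation}
This is a quantitative form of the known absence of eigenvalues for a Zakharov-Shabat potential of area less than $\pi/2$ \cite{zs,ks}.

The same estimate controls production at a finite density $a_0$. There our solution makes an angle at most $\pi/2-\phi(a_0)$ with the matter eigenstate, and unitary evolution preserves this angle. Hence $\sqrt P$ changes by at most $\pi/2-\phi(a_0)\simeq\sin2\theta/2a_0$.

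\subsection{Continuation to negative density}

Let $\Omega=\{a\neq0:\ 0\le\arg a\le\pi\}$. We call a profile \emph{admissible} if its scale height is analytic and nonzero on $\Omega$ and
\begin{equation}\label{adm}
-\arg a\le\arg h(a)\le0\qquad(a\in\Omega).
\end{equation}
The condition does not depend on the energy. It holds for (\ref{power}) with $0\le p\le1$. It also holds for finite positive combinations of powers $a^{-p}$ with $0<p<1$, which describe smoothly broken power laws. For an admissible profile the function
\begin{equation}
\tilde h(b)=-h(-b),\qquad b>0,
\end{equation}
has $\Im\tilde h\ge0$, so the antineutrino amplitude $\bar A[\tilde h]$ is defined. We now relate it to $P$.

Let $F_\infty$ be the physical solution of (\ref{ode}), and let $F_0$ be the solution of the form (\ref{xy}) with $(x,y)\to(1,0)$ as $a\to0$. The latter is given by (\ref{volt}) with the endpoint $\infty$ replaced by $0$. Both continue analytically to $\Omega$, and since $M$ is traceless their Wronskian $W=\det(F_\infty,F_0)$ is constant there. Evaluating it as $a\to0^+$, with $\det(e_-,e_+)=1$, we find
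\begin{equation}\label{PW}
P=|W|^2 .
\end{equation}

We evaluate $W$ again on the negative axis. Put $t=\arg a$ and suppose first that, for some $\delta>0$,
\begin{equation}\label{strict}
-(1-\delta)t\le\arg h(a)\le-\delta t .
\end{equation}
The only zero of $\Delta^2$ in $\Omega$ lies on the unit circle. We continue $\Delta$, $\phi$ and $S$ from the positive axis separately into $|a|>1$ and $|a|<1$, and call the two phases $S_\infty$ and $S_0$. Outside, $\Delta/a$ is a real power series in $1/a$ that starts with $1$, so $\arg\Delta=t+O(t/|a|)$ for large $|a|$. Inside, $\arg\Delta=O(t|a|)$ for small $|a|$. Along a ray, $dS/d\ln|a|=h\Delta$. By (\ref{strict}) there is an $R$ such that
\begin{equation}
0\le\arg(h\Delta)\le\pi\quad(|a|\ge R),\qquad -\pi\le\arg(h\Delta)\le0\quad(|a|\le1/R).
\end{equation}
In these two regions $\Im S$ is therefore nondecreasing along the rays that run to $\infty$ and to $0$, respectively.

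Now take the integrals (\ref{volt}) along those rays. The exponentials are again bounded by one, and $\int|d\phi|$ is $O(1/|a|)$ in the outer region and $O(|a|)$ in the inner one. The iterates converge uniformly to functions that are analytic in the interior and continuous up to the real axis. They solve (\ref{sys}) and coincide with our solutions for $a>0$, so they are the analytic continuations. Consequently $(x,y)\to(1,0)$ also on the negative axis, at infinity for $F_\infty$ and at zero for $F_0$.

By (\ref{anti}), if $\psi$ solves (\ref{ode}) then $\chi(b)=\sigma_3\psi(-b)$ solves
\begin{equation}\label{odebar}
\frac{d\chi}{db}=\frac{i\tilde h(b)}{2b}\bar M(b)\chi .
\end{equation}
This is the antineutrino equation with scale height $\tilde h$. Denote its phase by $\tilde S(b)=\int_1^b\tilde h\bar\Delta\,d\ln b$, and its solution normalized at infinity by $\tilde F=e^{i\tilde S/2}(\tilde x\,\bar e_++\tilde y\,\bar e_-)$. At $a=-b$ the outer branch of $\Delta$ equals $-\bar\Delta(b)$ and the inner branch equals $+\bar\Delta(b)$, so
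\begin{equation}
S_\infty(-b)=S_\infty(-1)+\tilde S(b),\qquad S_0(-b)=S_0(-1)-\tilde S(b).
\end{equation}
Moreover $\sigma_3e_+(\infty)=\bar e_+(\infty)$ and $\sigma_3e_+(0)=\bar e_-(0)$. The asymptotic behavior just established, together with the uniqueness of the solution of (\ref{volt}), gives
\begin{align}
\sigma_3F_\infty(-b)&=e^{iS_\infty(-1)/2}\,\tilde F(b),\\
\sigma_3F_0(-b)&=e^{iS_0(-1)/2}\,e^{-i\tilde S(b)/2}\,[\bar e_-(0)+o(1)]\qquad(b\to0).
\end{align}
In the determinant of these two vectors $\tilde S$ cancels, while $\tilde x$ and $\tilde y$ stay bounded. Letting $b\to0$ and using $\det\sigma_3=\det(\bar e_+,\bar e_-)=-1$, we get
\begin{equation}
W=e^{i[S_\infty(-1)+S_0(-1)]/2}\,\bar A[\tilde h].
\end{equation}
Both phases can be computed along the unit circle. The two branches of $\Delta$ agree there for $t<2\theta$ and are opposite for $t>2\theta$, so $S_\infty(-1)+S_0(-1)=2S(e^{2i\theta})$. With (\ref{PW}) we conclude that
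\begin{equation}\label{cross}
\boxed{\;P=e^{-L}\,\big|\bar A[\tilde h]\big|^2\;}
\end{equation}

To remove the restriction (\ref{strict}), let $h$ be any admissible scale height. Then $h^{1-2\delta}a^{-\delta}$ satisfies (\ref{strict}) for $0<\delta<1/2$, and tends to $h$ locally uniformly on $\Omega$ as $\delta\to0$. The exponent (\ref{L}) converges. By dominated convergence in (\ref{series}), so do $P=1-|A[h]|^2$ and $\bar A[\tilde h]$. Thus \emph{(\ref{cross}) holds for every admissible profile, energy and mixing angle}.

Equations (\ref{bound}) and (\ref{cross}) give
\begin{equation}\label{two}
\cos^2\theta\;e^{-L}\le P\le\min(\cos^2\theta,\,e^{-L}),
\end{equation}
which excludes a prefactor $\pi^2/4$ at any energy. Truncating the series for $\bar A$ we obtain
\begin{equation}\label{PN}
P_N=e^{-L}\Big|\sum_{m=0}^N(-1)^m\bar A_m[\tilde h]\Big|^2,\qquad
\left|\sqrt{\frac{P_N}{P}}-1\right|\le\frac1{\cos\theta}\sum_{m>N}\frac{\theta^{2m}}{(2m)!}.
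\end{equation}
The approximation $P_0$ is Landau's formula. For $\theta\le0.15$ the relative error of $P_1$ is below $5\times10^{-5}$, and for $\theta\le0.6$ that of $P_2$ is below $2\times10^{-4}$, however small $P$ may be.

Exact representations as an exponential times a series along a complex path are familiar in the complex WKB method \cite{jkp,gg}. The gain in (\ref{cross}) is that on our path the mixing angle is real and turns only by $\theta$. This makes the error bound independent of the energy and of the profile, and it identifies the prefactor with an antineutrino amplitude.

\section{Supernova probability}\label{sec:sn}

\subsection{Closed equations}

For a power law the continuation preserves the shape of the scale height: $\tilde h(b)=\lambda e^{i\pi(1-p)}b^{-p}$. Write $A(\lambda)=A[\lambda a^{-p}]$ for $\Im\lambda\ge0$. By (\ref{series}) this function is analytic in the upper half-plane and continuous on its closure. It satisfies $A(0)=\sin\theta$ and $A(-\lambda^*)=A(\lambda)^*$. Equation (\ref{cross}) becomes
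\begin{equation}\label{func}
P(\lambda)=e^{-G\lambda}\,|\bar A(\lambda e^{i\pi p})|^2,\qquad\lambda>0 .
\end{equation}

For $p=0$ and $p=1$ the argument is real. Then $P=e^{-G\lambda}(1-\bar P)$ and $\bar P=e^{-\bar G\lambda}(1-P)$, with $G=2\pi\sin^2\theta$ and $\bar G=2\pi\cos^2\theta$. The solution of these two linear equations is (\ref{de}), the known exact result for the exponential and $1/r$ profiles \cite{exp,kuo}.

From now on $0<p<1$. By (\ref{bound}), $\ln|\bar A|^2$ is a bounded harmonic function in the upper half-plane, so it is the Poisson integral of its boundary values. On the real axis these are $\ln[1-\bar P(|\mu|)]$. We evaluate the Poisson integral at $\lambda e^{i\pi p}$ and combine $\mu$ with $-\mu$, which produces the kernel
\begin{equation}\label{K}
K(\lambda,\mu)=\frac{2\sin\pi p}{\pi}\;\frac{\lambda(\lambda^2+\mu^2)}{\lambda^4-2\lambda^2\mu^2\cos2\pi p+\mu^4}>0,\qquad\int_0^\infty K(\lambda,\mu)\,d\mu=1 .
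\end{equation}
Substituting in (\ref{func}), and exchanging $\theta$ with $\bar\theta$, we reach the main result. \emph{For $n_e\propto r^{-n}$ with $n>1$, any $0<\theta<\pi/2$ and all $\lambda>0$,}
\begin{equation}\label{main}
\boxed{\;\begin{aligned}
\ln P(\lambda)&=-G\lambda+\int_0^\infty K(\lambda,\mu)\ln[1-\bar P(\mu)]\,d\mu,\\
\ln\bar P(\lambda)&=-\bar G\lambda+\int_0^\infty K(\lambda,\mu)\ln[1-P(\mu)]\,d\mu,
\end{aligned}\;}
\end{equation}
\emph{with $G$ given by (\ref{G}), $P(0)=\cos^2\theta$ and $\bar P(0)=\sin^2\theta$.}

In words, the exact prefactor for neutrinos is a geometric mean, over all energies, of the probability that an antineutrino does not jump. For the supernova case $n=3$,
\begin{equation}
K=\frac{\sqrt3}{\pi}\,\frac{\lambda(\lambda^2+\mu^2)}{\lambda^4+\lambda^2\mu^2+\mu^4},\qquad
G=2\pi\sin^2\theta\;{}_2F_1\big(\tfrac13,\tfrac23;2;\sin^2\theta\big).
\end{equation}

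The idea of closing a connection problem by a rotation in the complex plane comes from exact quantization and the ODE/IM correspondence \cite{odeim}. In logarithmic variables (\ref{K}) is the sinh-Gordon kernel, which Zamolodchikov met for the scalar generalized Mathieu equation \cite{zam}. In (\ref{main}) the unknowns are the transition probabilities themselves.

\subsection{Uniqueness and iteration}

We now show that (\ref{main}) determines $P$. Denote the geometric mean by $\langle f\rangle=\exp\int K\ln f\,d\mu$. For measurable functions $Q$ with values in $[0,1]$ put
\begin{equation}
TQ=e^{-G\lambda}\langle1-Q\rangle,\qquad\bar TQ=e^{-\bar G\lambda}\langle1-Q\rangle .
\end{equation}
Both maps reverse inequalities, and (\ref{main}) reads $P=T\bar P$, $\bar P=\bar TP$. The key step is that, for any such function $U$,
\begin{equation}\label{comp}
U\le T\bar TU\quad\text{and}\quad\limsup_{\lambda\to0}U\le\cos^2\theta\qquad\Longrightarrow\qquad U\le P .
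\end{equation}

To prove it, consider
\begin{equation}
\rho=\frac{U(1-P)}{P(1-U)},\qquad \tau=\sup_{\lambda>0}\rho .
\end{equation}
The hypotheses give $U\le e^{-G\lambda}$ and $\sup U<1$, so $\tau$ is finite by (\ref{two}). They also give $\limsup_{\lambda\to0}\rho\le1$. Suppose that $\tau>1$. The inequality $\rho\le\tau$ means
\begin{equation}\label{c1}
1-U\ge\frac{1-P}{1+(\tau-1)P}.
\end{equation}
Using twice that the geometric mean does not exceed the arithmetic mean, and then $\langle1-P\rangle\ge\bar P$, we have
\begin{equation}
\langle1+(\tau-1)P\rangle\le1+(\tau-1)\int KP\,d\mu\le1+(\tau-1)\big(1-\langle1-P\rangle\big)\le1+(\tau-1)(1-\bar P).
\end{equation}
The geometric mean of (\ref{c1}) therefore yields $\bar TU\ge\bar P/[1+(\tau-1)(1-\bar P)]$, that is
\begin{equation}\label{c2}
1-\bar TU\le\frac{\tau(1-\bar P)}{1+(\tau-1)(1-\bar P)} .
\end{equation}
The function $u\mapsto\ln[1+(\tau-1)e^u]$ is convex, so Jensen's inequality gives
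\begin{equation}
\langle1+(\tau-1)(1-\bar P)\rangle\ge1+(\tau-1)\langle1-\bar P\rangle=1+(\tau-1)e^{G\lambda}P .
\end{equation}
The geometric mean of (\ref{c2}) now yields $U\le\tau P/[1+(\tau-1)e^{G\lambda}P]$. Hence, using (\ref{two}) once more,
\begin{equation}
\rho\le\frac{\tau(1-P)}{1-P+(\tau-1)(e^{G\lambda}-1)P}\le\frac{\tau}{1+(\tau-1)(1-e^{-G\lambda})\cos^2\theta}.
\end{equation}
Choose $\lambda_0>0$ such that $\rho\le(1+\tau)/2$ for $\lambda<\lambda_0$. For $\lambda\ge\lambda_0$ the last inequality bounds $\rho$ by a constant smaller than $\tau$. This contradicts the definition of $\tau$. Thus $\tau\le1$ and (\ref{comp}) is proved.

Let $(Q,\bar Q)$ be any solution of (\ref{main}) with values in $[0,1]$ and the same limits at $\lambda=0$. By (\ref{comp}) and its barred version, $Q\le P$ and $\bar Q\le\bar P$. Then $Q=T\bar Q\ge T\bar P=P$, so $Q=P$ and $\bar Q=\bar P$. \emph{The solution is unique.}

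It can also be constructed. Start from $U_0=\cos^2\theta$ and $\bar U_0=\sin^2\theta$, and set
\begin{equation}
U_{j+1}=\min(\cos^2\theta,\,T\bar TU_j),\qquad\bar U_{j+1}=\min(\sin^2\theta,\,\bar TT\bar U_j).
\end{equation}
Since $T\bar T$ preserves inequalities, induction and (\ref{two}) give $P\le U_{j+1}\le U_j$. The logarithms that occur in $T\bar TU_j$ are bounded in modulus by $|\ln\sin^2\theta|$ or by $|\ln(1-e^{-\bar G\mu})|$, both integrable against $K$. By dominated convergence the limit of $U_j$ satisfies the hypotheses of (\ref{comp}), so it equals $P$. In the same way $\bar U_j$ decreases to $\bar P$. Therefore
\begin{equation}\label{iter}
T\bar U_j\le P\le U_j,
\end{equation}
\emph{and both sides converge monotonically to $P$ at every $\lambda>0$.} Each step involves only one-dimensional integrals with no oscillating phase.

\subsection{Comparison with the double-exponential formula}

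Uniformly in $\mu$ we have $K=2\sin(\pi p)/\pi\lambda+O(\mu^2/\lambda^3)$, and $\bar P(\mu)$ decays exponentially. So (\ref{main}) gives, for large $\lambda$,
\begin{equation}\label{asym}
\ln P=-G\lambda-\frac c\lambda+O(\lambda^{-3}),\qquad c=\frac{2\sin\pi p}{\pi}\,I,\qquad I=-\int_0^\infty\ln(1-\bar P)\,d\mu>0 .
\end{equation}
In (\ref{de}) the prefactor tends to $1$ exponentially fast. Hence \emph{the double-exponential formula is not exact for any $1<n<\infty$ and any $0<\theta<\pi/2$.}

The constant $I$ follows from a trace identity of Zakharov-Shabat type \cite{zs}. On the imaginary axis the Poisson integral gives $\lambda\ln|\bar A(i\lambda)|\to-I/\pi$. On the other hand, put $ds=a^{-1-p}\bar\Delta\,da$ and $q=d\bar\phi/ds$. Equations (\ref{sys}) and (\ref{ric}) give
\begin{equation}
\ln\bar A(i\lambda)=-\int_{-\infty}^\infty qw\,ds,\qquad w(s)=\int_s^\infty e^{-\lambda(v-s)}q(v)[1+w(v)^2]\,dv .
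\end{equation}
The function $q$ is bounded, continuous and integrable, and $|w|\le\cot\bar\theta$. Thus $\lambda w$ is bounded and tends to $q$, so that $I=\pi\int q^2ds$ and
\begin{equation}\label{c}
c=\frac{\sin\pi p\,\sin^22\theta}{2}\int_0^\infty\frac{a^{1+p}\,da}{(1+2a\cos2\theta+a^2)^{5/2}} .
\end{equation}

As an independent check, take $n=2$ and work to order $\theta^2$. Perturbation theory in the flavor basis gives $1-P=\theta^2(2\pi\lambda)^2[J_1^2(4\lambda)+Y_1^2(4\lambda)]$, which behaves as $\theta^2(2\pi\lambda+3\pi/64\lambda)$ for large $\lambda$. This agrees with the values $G=2\pi\theta^2$ and $c=3\pi\theta^2/64$ obtained from (\ref{G}) and (\ref{c}).

\section{Conclusions}

For admissible profiles the prefactor of Landau's formula lies between $\cos^2\theta$ and $1$, and the series (\ref{PN}) gives it with a relative error bound that is uniform in energy. For every power law $r^{-n}$ with $n>1$, the neutrino and antineutrino probabilities are the unique solution of (\ref{main}) with the correct sudden limit, and (\ref{iter}) encloses them to any accuracy. These equations replace both the constant $\pi^2/4$ and the double-exponential ansatz. The solution is given by integral equations and convergent series rather than by known special functions. It concerns two flavors in a smooth monotonic profile, and does not include shock fronts or neutrino self-interactions.

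\end{document}
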